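\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}\newcommand{\cA}{\mathcal A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{\large\bf Density of Shapiro steps for periodically driven\\ Frenkel--Kontorova chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that mode-locking is open and dense for the overdamped Frenkel--Kontorova chain with a time-periodic drive. The substrate force is any fixed non-constant analytic function, for instance the sine of the standard model, and only the mean spacing and the drive are varied. Hence, for a generic irrational spacing and a generic smooth drive, the mean velocity as a function of the dc force is a devil's staircase. We also show that a generic drive opens every subharmonic Shapiro step at every non-integer rational spacing.
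\end{abstract}

\section{Introduction}

The simplest model of transport under periodic forcing is an overdamped particle in a periodic potential,
\begin{equation}\label{e.particle}
\dot x=f(x)+h(t),
\end{equation}
where $f$ and $h$ are functions on $\T=\R/\Z$. The time-one map is a circle diffeomorphism, and the mean velocity is its rotation number. If a constant force $F$ is added to $h$, the velocity is a continuous non-decreasing function of $F$, which may rest at rational values on whole intervals. In the theory of Josephson junctions these intervals are known as {\em Shapiro steps}, and those of non-integer height are called {\em subharmonic}.

Throughout the paper, $f$ is a fixed non-constant real-analytic function with minimal period one. For a single particle, it is known which steps can occur.

\begin{thm}[\cite{BKT,GR}]\label{t.particle}
If $f$ is a trigonometric polynomial of degree one, then (\ref{e.particle}) has no subharmonic steps for any smooth $h$. For every other $f$ there is an analytic $h$ such that each rational number is the height of a step.
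\end{thm}

We study the same phenomenon for infinitely many particles joined by springs, that is, for the {\em driven Frenkel--Kontorova chain}
\begin{equation}\label{e.FK}
\dot u_n=\gamma(u_{n+1}-2u_n+u_{n-1})+f(u_n)+h(t),\qquad n\in\Z,
\end{equation}
with a fixed coupling $\gamma>0$. In the {\em standard model}, $f$ is a sine. A solution has {\em mean spacing} $\omega$ if $u_n(0)-n\omega$ is bounded. Its {\em mean velocity}
\begin{equation}\label{e.velocity}
v(\omega,h)=\lim_{t\to\infty}u_n(t)/t
\end{equation}
then exists and depends only on $\omega$ and $h$. The {\em response function} $F\mapsto v(\omega,h+F)$ is continuous, non-decreasing and unbounded. We call it a {\em devil's staircase} if it is locally constant on an open and dense set. Integer spacings lead back to (\ref{e.particle}), and rational spacings lead to finite systems. For irrational $\omega$ there is no such reduction.

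Equation (\ref{e.FK}) is a basic model for mode-locking in charge density waves and Josephson arrays; see the survey \cite{FM}. Flor\'ia and Falo found Shapiro steps numerically at irrational spacings \cite{FF}. Simulations of the standard model also show subharmonic steps at non-integer rational spacings, in contrast with Theorem~\ref{t.particle}, but these are so narrow that they are hard to resolve \cite{FM,OMT}. This raises the question whether the steps are dense, and in particular whether an incommensurate chain can have a devil's staircase.

The rigorous theory rests on the fact that (\ref{e.FK}) preserves order \cite{BM}. It provides the existence, continuity and monotonicity of $v$ \cite{HQZ,FIM}, hull functions and ordered solutions for all spacings \cite{FIM,Qin,Sl1}, and results on the stability of these solutions \cite{Sl2}. As far as we know, the density of the steps has not been proved for any irrational spacing, nor for the standard model at any spacing.

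We use a strong notion of mode-locking, which requires the resonance to persist when the spacing is changed as well.

\begin{definition}\label{d.locked}
A pair $(\omega,h)$ is {\em mode-locked} if there are $a,b\in\Q$ such that $v(\omega',h')=a+b\omega'$ for all $(\omega',h')$ in a neighbourhood of $(\omega,h)$ in $\R\times C^0(\T)$.
\end{definition}

In the next three statements $r\in\{0,1,\dots,\infty\}$ is arbitrary, and there is no condition on the size of $\gamma$, $f$ or $h$.

\begin{thm}\label{t.main}
The mode-locked pairs form an open and dense subset of $\R\times C^r(\T)$.
\end{thm}

This answers the above question in the sense of Baire category. A set is {\em residual} if it contains a countable intersection of open and dense sets.

\begin{cor}\label{c.staircase}
There is a residual set of irrational $\omega$ such that, for each of them, the response function is a devil's staircase for a residual set of $h\in C^r(\T)$. Likewise, for each $h$ in a residual subset of $C^r(\T)$ it is a devil's staircase for a residual set of irrational $\omega$. The heights of all steps lie in $\Q+\Q\omega$.
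\end{cor}

Since a residual set of spacings may consist of Liouville numbers, we obtain no information on a prescribed spacing such as the golden mean. Nor do we treat a prescribed drive such as $A\cos2\pi t$, or the total length of the steps. On the other hand, $f$ is never perturbed, so the results hold for the standard model at every coupling.

For commensurate chains the proof yields all the steps. By Theorem~\ref{t.particle}, the integer spacings have to be left out here.

\begin{thm}\label{t.rational}
There is a residual set of $h\in C^r(\T)$ such that for every $\omega\in\Q\setminus\Z$ and every $v_0\in\Q$ the interval $\{F\mid v(\omega,h+F)=v_0\}$ has positive length. In particular, the response function is a devil's staircase for all these $\omega$.
\end{thm}

\section{Notation and preliminaries}\label{s.prelim}

We regard solutions as functions of $x=(n,t)\in\Z\times\R$ and write $x^\pm=(n\pm1,t)$ and $0=(0,0)$. With $\Delta u(x)=u(x^+)-2u(x)+u(x^-)$, equation (\ref{e.FK}) reads $\cE(u)=h$, where
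\[
\cE(u)=\partial_tu-\gamma\Delta u-f(u).
\]
Its linearisation is $L_u=\partial_t-\gamma\Delta-f'(u)$. We only consider configurations for which $u_{n+1}-u_n$ is bounded. The vector field is globally Lipschitz in the norm $\|u\|_*=\sup_ne^{-|n|}|u_n|$, and so is the time-one map $\Phi_h$.

The difference of two solutions satisfies a linear equation
\begin{equation}\label{e.linear}
\partial_tw=\gamma\Delta w+aw,\qquad |a|\le\|f'\|_\infty .
\end{equation}
The usual comparison principle holds for (\ref{e.FK}) and (\ref{e.linear}). In particular, $\Phi_h$ preserves order and
\begin{equation}\label{e.twist}
\Phi_{h+\kappa}\ge\Phi_h+\kappa e^{-\|f'\|_\infty}\qquad(\kappa\ge0).
\end{equation}
If $w\ge0$ solves (\ref{e.linear}), then $w(n',t')\ge c\,w(n,t)$ for $t'>t$, where $c>0$ depends continuously on $(n'-n,t'-t)$. If $w$ is moreover invariant under a translation $(k,l)$ with $l\ne0$, this gives the {\em Harnack inequality}
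\begin{equation}\label{e.harnack}
w(x')\le Cw(x)\quad\text{for }|x-x'|\le\rho,
\end{equation}
with $C$ depending only on $\rho,k,l$. The same holds for the time-reversed equation.

An element $\alpha=(k,l,m)\in\Z^3$ acts on solutions by
\[
(T_\alpha u)(n,t)=u(n+k,t+l)+m,
\]
and on perturbations of solutions by $(\alpha w)(n,t)=w(n+k,t+l)$. A {\em state of type $(\omega,v)$} is a solution on $\Z\times\R$ such that $T_\alpha u\ge u$ whenever $k\omega+lv+m\ge0$. For a state we have
\begin{equation}\label{e.width}
|T_\alpha u-u-(k\omega+lv+m)|\le1,
\end{equation}
so that $v=v(\omega,h)$. Further, $T_\alpha u=u$ if $k\omega+lv+m=0$. If this number is positive, then $T_\alpha u>u$, since equality at one point would imply equality everywhere and contradict (\ref{e.width}) for large multiples of $\alpha$. By (\ref{e.width}), a sequence of states with bounded types, bounded values at $0$ and uniformly convergent drives has a subsequence that converges locally uniformly to a solution.

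The first lemma is essentially known \cite{HQZ,FIM,Qin}. We include a proof of the form we use.

\begin{lem}\label{l.basic}
(a) The limit (\ref{e.velocity}) exists and is continuous on $\R\times C^0(\T)$. It is non-decreasing in $h$, and $|v(\omega,h)-\int h|\le\|f\|_\infty$.

(b) If $w(n,t)-n\omega-tv$ is bounded and $\cE(w)\ge h$, then $v(\omega,h)\le v$. The same holds with both inequalities reversed.

(c) If $\omega$ is rational, then there is a state of type $(\omega,v(\omega,h))$.
\end{lem}

\begin{proof}
Let $u$ be the solution with $u(n,0)=n\omega$. By comparison, $|u(n,t)-u(0,t)-n\omega|\le1$ for $t\ge0$. Hence $|u(0,s+t)-u(0,s)-u(0,t)|\le2$ for $s,t\in\N$, so $u(0,t)/t$ converges with error at most $2/t$. This gives existence and continuity. The rest of (a) and (b) follows by comparison.

For (c), let $\omega=p/q$ and $\bar u=\frac1q\sum_{n=0}^{q-1}(u_n-n\omega)$. Consider the non-decreasing curves $c:\R\to\R^\Z$ with
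\[
\overline{c(s)}=s,\qquad c(s)_{n+k}+m=c(s+k\omega+m)_n .
\]
They are $q$-Lipschitz and form a non-empty compact convex set. For each of them, $g(s)=\overline{\Phi_h(c(s))}$ is an increasing homeomorphism that commutes with the translation by $1/q$. By Schauder's theorem, the map $c\mapsto\Phi_h\circ c\circ g^{-1}$ has a fixed point $c$. The associated $g$ has rotation number $v=v(\omega,h)$. Choose $s$ periodic for $g$ modulo $\frac1q\Z$ if $v$ is rational, and arbitrary otherwise. Then $g^l(s)+j/q-s$ has the sign of $lv+j/q$ for all $l,j\in\Z$, so the solution through $c(s)$ is a state.
\end{proof}

The second lemma says that, up to a small change of the dc force, the velocity is a piecewise affine function of $\omega$ with rational coefficients. By a {\em rational polygon} we mean the convex hull of a finite subset of $\Q^2$; it may be a segment or a point.

\begin{lem}\label{l.polygons}
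Let $h\in C^0(\T)$ and $\kappa>0$. Over any compact interval, the graph of $v(\cdot,h)$ is covered by finitely many rational polygons, all of whose points $(\omega,v)$ satisfy
\begin{equation}\label{e.sandwich}
v(\omega,h-\kappa)\le v\le v(\omega,h+\kappa).
\end{equation}
\end{lem}

\begin{proof}
By continuity it suffices to cover the points $(\omega,v)$ of the graph with $\omega$ rational. They lie in a fixed box with integer corners. Given a state $u$ of type $(\omega,v)$, the function $H_0(k\omega+lv+m)=u(k,l)+m$ is well defined and non-decreasing on $\Z\omega+\Z v+\Z$. Put
\[
H(\theta)=\lim_{\eps\downarrow0}\ \sup\{H_0(g)\mid g\le\theta+\eps\}.
\]
Then $H$ is non-decreasing and right-continuous, and $H(\theta+1)=H(\theta)+1$. The configurations $U^\theta=(H(\theta+n\omega))_n$ are limits of translates of $u$ at time zero and satisfy $\Phi_h(U^\theta)=U^{\theta+v}$.

Let $J$ be a large integer and $\theta_j=\min\{\theta\mid H(\theta)\ge j/J\}$. After a shift of the argument we have $\theta_0=0$, so $\theta_1,\dots,\theta_J\in[0,1]$. With $z=(\omega,v,\theta_1,\dots,\theta_J)$, the function $\lfloor JH\rfloor/J$ equals
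\[
H_z(\theta)=1+\frac1J\sum_{j=1}^J\lfloor\theta-\theta_j\rfloor .
\]
We use this formula to define $H_{z'}$ for all $z'$ in the product of our box with $[0,1]^J$.

For a large integer $N$, consider the linear forms $\theta_j-v$ and $\theta_j-n\omega$, where $1\le j\le J$ and $|n|\le N$. Call $z$ and $z'$ equivalent if $\lfloor\lambda(z)-\mu(z)\rfloor=\lfloor\lambda(z')-\mu(z')\rfloor$ for all such forms $\lambda,\mu$. There are finitely many classes, and the closure of each projects to a rational polygon in the $(\omega,v)$-plane. It remains to check (\ref{e.sandwich}) for every $z'=(\omega',v',\dots)$ equivalent to a point $z$ as above.

Given $\theta'\in\R$, let $\lambda(z')+i$, with $i\in\Z$, be the largest number of this form not exceeding $\theta'$, and put $\theta=\lambda(z)+i$. Then $\lfloor\theta'-\mu(z')\rfloor=\lfloor\theta-\mu(z)\rfloor$ for all $\mu$. Therefore
\[
H_{z'}(\theta'+v')=H_z(\theta+v),\qquad H_{z'}(\theta'+n\omega')=H_z(\theta+n\omega)\quad(|n|\le N).
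\]
Let $V^{\theta'}=(H_{z'}(\theta'+n\omega'))_n$. If $N$ is large in terms of $J$ and the box, then $\|V^{\theta'}-U^\theta\|_*\le2/J$. Hence $|\Phi_h(V^{\theta'})_0-V^{\theta'+v'}_0|\le C/J$, with $C$ depending only on $\gamma$ and $f$. As $\theta'$ is arbitrary, this holds at all sites. For large $J$, (\ref{e.twist}) gives
\[
\Phi_{h-\kappa}(V^{\theta'})\le V^{\theta'+v'}\le\Phi_{h+\kappa}(V^{\theta'}),
\]
and (\ref{e.sandwich}) follows by iteration.
\end{proof}

As a consequence, every step at an irrational spacing is locked in the sense of Definition~\ref{d.locked}. A related statement for forced circle maps is proved in \cite{BJ}.

\begin{lem}\label{l.plateau}
If $\omega$ is irrational and $v(\omega,h-\eps)=v(\omega,h+\eps)$ for some $\eps>0$, then $(\omega,h)$ is mode-locked.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l.polygons} to $h\pm\eps/2$ with $\kappa=\eps/2$. If one of the polygons meets the vertical line through $\omega$, then it does so only in $(\omega,v(\omega,h))$. Having rational vertices, it extends to both sides of that line, so it is a segment of a line $v=a+b\omega'$ with $a,b\in\Q$. Only one such line passes through a point with irrational abscissa. Thus $v(\omega',h\pm\eps/2)=a+b\omega'$ for $\omega'$ near $\omega$, and monotonicity in $h$ gives the claim.
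\end{proof}

\section{Strategy of the proof}

The set in Theorem~\ref{t.main} is open by definition. We find a mode-locked pair in a given open set in four steps.

\begin{enumerate}
\item[{\bf Step 1}] Unless Lemma~\ref{l.plateau} applies, we choose a rational spacing $\omega_0$ and a rational velocity $v_0$ such that the corresponding step ends inside the given set.

\item[{\bf Step 2}] For a generic drive, there is only one state of type $(\omega_0,v_0)$ at the right end of this step, up to translation. Slightly to the left there are exactly two, a stable one and an unstable one.

\item[{\bf Step 3}] We let $\omega\downarrow\omega_0$ along a rational line $v=v_0+b(\omega-\omega_0)$, supplied by Lemma~\ref{l.polygons}. In the limit we find a kink, which moves periodically through the chain and joins the stable state to its next translate. After a further perturbation of the drive, the kink can be deformed into a strict subsolution and into a strict supersolution.

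\item[{\bf Step 4}] Widely spaced trains of these deformed kinks confine the solutions at every spacing slightly larger than $\omega_0$. This locks the velocity to the line of Step 3.
\end{enumerate}

The passage from a locked rational system to a one-sided interval of locked systems is due, for quasiperiodically forced circle homeomorphisms, to Wang, Zhou and J\"ager \cite{WZJ}. Kinks as one-sided limits at rational spacings are classical in Aubry--Mather theory, and are used in Mather's destruction of invariant circles \cite{Ma}. For a constant force they are studied in \cite{BMQZ}.

The particular difficulty here is that a perturbation of $h$ acts on all particles alike, so it cannot be localised near one solution. Steps 2 and 3 both require that the drive can nevertheless distinguish two solutions. This is the content of Lemma~\ref{l.separation}, and it is the only place where the assumption $\omega_0\notin\Z$ is needed.

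\section{Proof of Theorem~\ref{t.main}}

Since the mode-locked pairs are open in $\R\times C^0(\T)$, their density for $r=\infty$ follows from their density for all finite $r$. So let $r<\infty$, and fix an open interval $I$ and a non-empty open set $B\subseteq C^r(\T)$.

For $\omega_0,v_0\in\Q$ we write
\[
\{F\mid v(\omega_0,h+F)=v_0\}=[F_-(h),F_+(h)] .
\]
By Lemma~\ref{l.basic}(a), this is a non-empty compact interval, and $F_\pm$ are $1$-Lipschitz for the supremum norm.

\begin{prop}[Step 1]\label{p.step1}
If $I\times B$ contains no mode-locked pair, then there are $\omega_0\in I\cap(\Q\setminus\Z)$ and $v_0\in\Q$ such that the open set $\{h\mid h+F_+(h)\in B\}$ is non-empty.
\end{prop}

\begin{proof}
Take an irrational $\omega\in I$, a drive $h$ and $\eps>0$ with $h+[-\eps,\eps]\subseteq B$. By Lemma~\ref{l.plateau}, there is a rational $v_0$ with $v(\omega,h-\eps)<v_0<v(\omega,h+\eps)$. These inequalities persist when $\omega$ is replaced by a nearby rational $\omega_0$, and then $|F_+(h)|<\eps$.
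\end{proof}

From now on we fix $\omega_0\in\Q\setminus\Z$ and $v_0\in\Q$. Let $\ell(k,l,m)=k\omega_0+lv_0+m$, and let $\Lambda\cong\Z^2$ be the kernel of $\ell$ on $\Z^3$. Write $\ell(\Z^3)=\frac1q\Z$ and choose $\zeta$ with $\ell(\zeta)=1/q$.

States of type $(\omega_0,v_0)$ will be called {\em periodic states}. They are the $\Lambda$-invariant solutions with $T_\zeta u>u$. A function $w$ is {\em periodic} if $\alpha w=w$ for all $\alpha\in\Lambda$. A periodic state $u$ is {\em stable} if $L_u\varphi>0$ for some positive periodic $C^1$ function $\varphi$, and {\em unstable} if $L_u\varphi<0$ for some such $\varphi$. We call a drive {\em simple} if its periodic states are exactly the translates of a stable state $S$ and an unstable state $R$ with
\[
S<R<T_\zeta S .
\]

Finally, $h\in C^r(\T)$ is {\em rough} if it is not of class $C^{r+1}$ on any interval. Rough drives are residual, because the drives for which $h^{(r)}$ has a given Lipschitz bound on a given interval form a closed nowhere dense set.

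\begin{prop}[Step 2]\label{p.step2}
There is a residual set of rough $h\in C^r(\T)$ such that $h+F$ is simple for all $F<F_+(h)$ sufficiently close to $F_+(h)$.
\end{prop}

The proof uses three lemmas. As Step 3 needs them for kinks, we treat both kinds of solutions together.

For $b\in\Q$ put $\xi(n,t)=n+bt$ and $\xi(k,l,m)=k+bl$. There is a basis $\tau,\eta$ of $\Lambda$ with $\xi(\tau)=0$ and $\xi(\eta)>0$. The time component of $\tau$ is non-zero. A {\em $b$-kink} is a solution $K$ with $T_\tau K=K$ such that, for some stable periodic state $S$,
\[
K-S\to0\quad(\xi\to-\infty),\qquad K-T_\zeta S\to0\quad(\xi\to+\infty).
\]
Fix a smooth $\varrho:\R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals one on $[1,\infty)$. For periodic $w$ let $\Pi w=(1-\varrho(\xi))w+\varrho(\xi)\,\zeta w$.

To a periodic state or kink $u$ we attach a space $M$ and a Banach lattice $E$ of functions on $M$, with the supremum norm.
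\begin{itemize}
\item For a periodic state, $M=(\Z\times\R)/\Lambda$ is compact and $E=C(M)$.
\item For a kink, $M=(\Z\times\R)/\Z\tau$, and $E$ consists of the continuous $w$ such that $w-\Pi w_\infty\to0$ as $|\xi|\to\infty$ for some continuous periodic $w_\infty$.
\end{itemize}
We integrate over $M$ with respect to $dt$. Put $E^1=\{w\in E\mid\partial_tw\in E\}$. Functions of $t\in\T$ belong to $E$ if they are continuous, and $w\mapsto\cE(u+w)$ is an analytic map from $E^1$ to $E$. If $w\in E^1$ is small and $u+w$ solves (\ref{e.FK}) for some drive, then $u+w$ is again a periodic state or a $b$-kink, respectively.

\begin{lem}\label{l.alternative}
A periodic state or kink $u$ has one of the following two properties.
\begin{itemize}
\item It is {\em rigid}: there is $\Psi\in E^1$ with $L_u\Psi\ge1$.
\item It is {\em neutral}: the kernel of $L_u:E^1\to E$ is spanned by a positive function, and its range is $\{g\mid\int_M\psi g=0\}$, where
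\[
\psi>0,\qquad\int_M\psi=1,\qquad-\partial_t\psi=\gamma\Delta\psi+f'(u)\psi .
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $L=L_u$. For a periodic state let $W=1$. For a kink let $W=\Pi\varphi_S$, where $\varphi_S>0$ is periodic and $L_S\varphi_S>0$. There is a continuous $\chi\ge0$ with compact support in $M$ such that $\inf(L+\chi)W>0$. Then $e^{-ct}W$ is a supersolution of $L+\chi$ for small $c>0$, so the evolution generated by $L+\chi$ decays exponentially.

For bounded continuous $g$, the equation $(L+\chi)w=g$ therefore has a unique bounded solution $w=Gg$. By Duhamel's formula, $G$ has a non-negative integral kernel, and $Gg>0$ everywhere if $g\in E$ is non-negative and non-zero. Moreover, $G$ maps $E$ to $E^1$. Indeed, invariance follows from uniqueness. In the case of a kink, every limit of $\eta^{-j}w$ as $j\to\infty$ is the unique bounded solution of $L_Sw_\infty=g_\infty$, and likewise at the other end.

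The positive operator $Aw=G(\chi w)$ is compact on $E$. This follows from the Arzel\`a--Ascoli theorem, since $|Aw|\le\|w\|G\chi$ and $G\chi$ vanishes at infinity. We have $L=(L+\chi)(1-A)$, so $L$ is Fredholm of index zero. Let $\lambda$ be the spectral radius of $A$. If $\lambda<1$, then $L$ is invertible and $u$ is rigid.

If $\lambda\ge1$, the Krein--Rutman theorem gives a non-zero $\varphi\ge0$ and a non-zero positive functional $\nu$ with $A\varphi=\lambda\varphi$ and $\nu\circ A=\lambda\nu$. Then $\varphi>0$ and $L\varphi=(\lambda^{-1}-1)\chi\varphi$. If $\lambda>1$, we get $L(W-C\varphi)\ge(L+\chi)W$ for large $C$, and $u$ is rigid.

Suppose that $\lambda=1$. If $Lw=0$, let $c$ be the maximum of $w/\varphi$ on $\operatorname{supp}\chi$. Then $c\varphi-w=G(\chi(c\varphi-w))$ has a non-negative source and vanishes somewhere, so $w=c\varphi$. Hence the range of $L$ has codimension one. It is annihilated by the non-zero functional $\nu\circ G$. As $\nu=\nu\circ A$, the functional $\nu$ is a finite measure on $\operatorname{supp}\chi$. Thus $\nu(Gg)=\int_M\psi g$ for an integrable $\psi\ge0$, which we normalise. Testing with $g=Lw$ for compactly supported $w$ yields the adjoint equation, and (\ref{e.harnack}) yields $\psi>0$.
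\end{proof}

For a neutral $u$, we call the functional $g\mapsto\int_M\psi(x)g(t)$ on $C^r(\T)$ the {\em sensitivity} of $u$.

\begin{lem}\label{l.family}
Let $u$ be neutral, with drive $h$, and let $x_0\in M$. There is an analytic map $(\sigma,h')\mapsto(w,F)\in E^1\times\R$, defined near $(0,h)$ and vanishing there, such that $u^{\sigma,h'}=u+w$ satisfies
\[
\cE(u^{\sigma,h'})=h'+F(\sigma,h'),\qquad u^{\sigma,h'}(x_0)=u(x_0)+\sigma .
\]
All small solutions $(w,F)$ of these equations arise in this way. If $\partial_\sigma F(\sigma,h')\ne0$, then $u^{\sigma,h'}$ is rigid. If $u^{\sigma,h'}$ is neutral, then its sensitivity is $-\partial_{h'}F(\sigma,h')$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.alternative}, the map $(w,F)\mapsto(L_uw-F,w(x_0))$ is invertible, so the implicit function theorem applies. Let $L$ be the linearisation at $u^{\sigma,h'}$. Differentiating in $\sigma$ gives $L\,\partial_\sigma u^{\sigma,h'}=\partial_\sigma F$. Differentiating in $h'$ shows that $g+\partial_{h'}F\cdot g$ lies in the range of $L$ for every $g\in C^r(\T)$.
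\end{proof}

The next proof differentiates along an adjoint solution to produce Lie brackets, as is customary in geometric control theory \cite{AS}. The extraction of the first harmonic of $f$ follows Glutsyuk and Rybnikov \cite{GR}. The remaining brackets come from the coupling.

\begin{lem}\label{l.separation}
Let $u$ and $\tilde u$ be neutral periodic states or neutral kinks for the same rough drive $h$, and suppose that they have the same sensitivity. If $u(n+1,t)-u(n,t)\notin\Z$, then
\[
u(n,t)\in\{\tilde u(k,t+l)+m\mid k,l,m\in\Z\}.
\]
\end{lem}

\begin{proof}
A {\em local field} is a map $Z(u)_n=\phi(u_{n-k},\dots,u_{n+k})$, where $\phi$ is smooth, complex-valued, and unchanged when $1$ is added to all its arguments. Local fields form a Lie algebra under $[Z,Z']=dZ'\cdot Z-dZ\cdot Z'$. We identify a function $g$ on $\T$ with the field $(g(u_n))_n$. Equation (\ref{e.FK}) becomes $\dot u=Y(u)+h(t)X(u)$, with $X=1$ and $Y=\gamma\Delta+f$.

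Let $M_t$ be the countable set of points of $M$ whose time coordinate is $t$ modulo one, and put
\[
\langle Z\rangle(t)=\sum_{x\in M_t}\psi(x)Z(u)(x).
\]
The function $Z(u)$ is bounded. By (\ref{e.harnack}) and the integrability of $\psi$, the series converges absolutely and locally uniformly in $t$. The adjoint equation and summation by parts give
\begin{equation}\label{e.bracket}
\frac d{dt}\langle Z\rangle=\langle[Y,Z]\rangle+h\,\langle[X,Z]\rangle .
\end{equation}
By induction, all the functions $\langle Z\rangle$ are of class $C^{r+1}$.

Let $\delta(Z)$ be the difference between $\langle Z\rangle$ and the corresponding function for $\tilde u$, and let $\cN=\{Z\mid\delta(Z)\equiv0\}$. The hypothesis says that $X\in\cN$. For $Z\in\cN$, (\ref{e.bracket}) gives
\[
\delta([Y,Z])+h\,\delta([X,Z])=0.
\]
If $\delta([X,Z])$ were non-zero somewhere, then $h$ would be $C^{r+1}$ on an interval. Hence $\cN$ is invariant under brackets with $X$ and with $Y$. By the Jacobi identity, it is also invariant under brackets with $\operatorname{ad}_X^jY=f^{(j)}$, for $j\ge1$.

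The functions $g\in C^\infty(\T,\mathbb C)$ with $[g,\cN]\subseteq\cN$ form a closed Lie subalgebra $\mathfrak g$. Since $f$ is analytic, Taylor's formula shows that the closed span of $f',f'',\dots$ is translation invariant. So $\mathfrak g$ contains $e_k(y)=e^{2\pi iky}$ whenever $\hat f(k)\ne0$, and hence it contains $f$. These $k$ form a symmetric set with greatest common divisor one. As $[e_j,e_{-k}]=-2\pi i(j+k)e_{j-k}$, Euclid's algorithm shows that $\Xi=e_1/2\pi i$ belongs to $\mathfrak g$.

Thus $\cN$ is invariant under brackets with $\Xi$ and with $\Delta=(Y-f)/\gamma$. It contains $[\Xi,X]=-2\pi i\,\Xi$, hence $[\Delta,\Xi]$, and hence $Z_k=\operatorname{ad}_\Xi^k\Delta$ for all $k\ge1$.

To compute these fields, put $z_n=e^{2\pi iu_n}$. Then $[\Xi,Z]_n=(\mathfrak d-z_n)Z_n$, where $\mathfrak d$ is the derivation with $\mathfrak du_j=z_j/2\pi i$ and $\mathfrak dz_j=z_j^2$. Two applications give $2\pi i(Z_2)_n=\sum_\pm(z_{n\pm1}-z_n)^2$. By induction, for $k\ge2$,
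\[
2\pi i\,(Z_k)_n=(k-2)!\sum_\pm\Big((k-1)z_{n\pm1}^k-kz_nz_{n\pm1}^{k-1}+z_n^k\Big).
\]
After a shift of the summation index, this gives
\[
\frac{2\pi i\,\langle Z_k\rangle(t)}{k\,(k-2)!}=\sum_{x\in M_t}a(x)z(x)^k+O(1/k),\qquad
a(x)=\sum_\pm\psi(x^\pm)\Big(1-\frac{z(x^\pm)}{z(x)}\Big).
\]
The same formula holds for $\tilde u$, with the same left-hand side. Multiply both formulas by $z(n,t)^{-k}$ and take Ces\`aro means in $k$. As the coefficients are summable, we obtain
\[
\sum_{x\in M_t:\ z(x)=z(n,t)}a(x)\ =\sum_{x\in M_t:\ \tilde z(x)=z(n,t)}\tilde a(x).
\]
All the $a(x)$ have non-negative real part, and $\operatorname{Re}a(n,t)>0$ because $z(n+1,t)\ne z(n,t)$. So the sum on the right is not empty.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p.step2}]
Let $\cA(h)$ be the set of periodic states for the drive $h+F_+(h)$, taken modulo integer constants and equipped with the uniform distance. It is non-empty and compact, and it depends upper semicontinuously on $h$. By Fort's theorem \cite{Fo}, such a set-valued map is continuous at the points of a residual set. Let $h$ be a rough point of continuity. After adding a constant, we may assume that $F_+(h)=0$.

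Every $u\in\cA(h)$ is neutral. Otherwise $\cE(u+\eps\Psi)\ge h+\eps/2$ for small $\eps>0$, and Lemma~\ref{l.basic}(b) would give $F_+(h)\ge\eps/2$.

Apply Lemma~\ref{l.family} to $u$. As the $u^{\sigma,h'}$ are periodic states, we have $F(\sigma,h')\le F_+(h')$. By the continuity of $\cA$, there are elements of $\cA(h')$ that converge to $u$ as $h'\to h$. By the equation, their time derivatives converge as well. Hence $F_+(h')=F(\sigma',h')$ for some $\sigma'\to0$, and
\[
F(0,h')\ \le\ F_+(h')\ \le\ F(\sigma',h')-F(\sigma',h).
\]
Both outer terms equal $\partial_{h'}F(0,h)(h'-h)+o(\|h'-h\|_{C^r})$. So $F_+$ is differentiable at $h$, and all elements of $\cA(h)$ have the same sensitivity $-dF_+(h)$.

Since $\omega_0\notin\Z$, a periodic state satisfies $u(n+1,t)-u(n,t)\notin\Z$ everywhere. By Lemma~\ref{l.separation}, the set $\{u(k,l)+m\mid k,l,m\in\Z\}$ is therefore the same for all $u\in\cA(h)$. This set is the increasing sequence $(T_\zeta^iu(0))_{i\in\Z}$, in which $u(n,0)$ has the index $qn\omega_0$. Hence two elements of $\cA(h)$ can be translated so that they agree at time zero. In other words, $\cA(h)$ consists of the translates of a single state $u$.

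Write $u^\sigma=u^{\sigma,h}$ and $F(\sigma)=F(\sigma,h)$. For small $\sigma\ne0$ the state $u^\sigma$ is not a translate of $u$, so $F(\sigma)<0=F(0)$. By analyticity, $F'(\sigma)>0$ for small $\sigma<0$ and $F'(\sigma)<0$ for small $\sigma>0$. The periodic function $\partial_\sigma u^\sigma$ satisfies
\[
L_{u^\sigma}\partial_\sigma u^\sigma=F'(\sigma).
\]
At $\sigma=0$ it lies in the kernel and has the value one at $x_0$, so it is positive for all small $\sigma$. Thus $u^\sigma$ increases with $\sigma$, and it is stable for $\sigma<0$ and unstable for $\sigma>0$.

Finally, let $F<0$ be small. By compactness, every periodic state for $h+F$ has a translate close to $u$, which must be one of the $u^\sigma$. The equation $F(\sigma)=F$ has exactly one small solution of each sign, so $h+F$ is simple.
\end{proof}

\begin{prop}[Step 3]\label{p.step3}
Let $h$ be rough and $\kappa>0$, and suppose that $h+F$ is simple for all $|F|\le\kappa$. Then there are $b\in\Q$ and $|F|\le\kappa$ such that every $C^r$-neighbourhood of $h+F$ contains a drive with a rigid $b$-kink.
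\end{prop}

\begin{proof}
We first construct a kink. One of the polygons of Lemma~\ref{l.polygons} contains $(\omega,v(\omega,h))$ for a sequence $\omega\downarrow\omega_0$. It then contains $(\omega_0,v_0)$ and a rational point to the right of it. Let $b$ be the slope of the segment between them. For each small rational $\delta>0$, (\ref{e.sandwich}) and Lemma~\ref{l.basic} provide $|F_\delta|\le\kappa$ and a state $u^\delta$ of type $(\omega_0+\delta,v_0+b\delta)$ for the drive $h+F_\delta$. We let $\delta\to0$ along a sequence with $F_\delta\to F$, passing to subsequences as needed. Let $S<R<T_\zeta S$ be the periodic states for $h+F$.

The difference $T_\alpha u^\delta-u^\delta$ has the sign of $\ell(\alpha)+\delta\xi(\alpha)$. So every limit $K$ of translates of the $u^\delta$ is a solution for $h+F$ with
\[
T_\tau K=K,\qquad K\le T_\eta K,\qquad T_\eta^iK\le T_\zeta K\quad(i\in\Z).
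\]
The monotone limits $K^\pm=\lim_{i\to\pm\infty}T_\eta^iK$ are therefore periodic states, and
\begin{equation}\label{e.ends}
K^-\le K\le K^+\le T_\zeta K^- .
\end{equation}

Fix numbers $y_1,y_2$ with $S(0)<y_1<R(0)<y_2<T_\zeta S(0)$. Neither is the value at $0$ of a periodic state. By (\ref{e.width}), the sequence $a_i=T_\eta^iu^\delta(0)$ increases from $-\infty$ to $\infty$ with bounded increments $d_i=a_{i+1}-a_i$. Define $i_1\le i_2$ by $a_{i_s}\le y_s<a_{i_s+1}$. We claim that $i_2-i_1$ stays bounded.

Suppose that $i_2-i_1\to\infty$. The increments $d_{i_1}$ and $d_{i_2}$ are bounded away from zero. Otherwise some limit $K$ would satisfy $K(0)=T_\eta K(0)=y_s$, and by (\ref{e.harnack}) it would be a periodic state. Let $d_j$ be the smallest increment with $i_1\le j\le i_2$. Then $d_j\to0$. Since $d_{i\pm1}\le Cd_i$ by (\ref{e.harnack}), both $j-i_1$ and $i_2-j$ tend to infinity.

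The solutions $T_\eta^ju^\delta$ converge to a periodic state whose value at $0$ lies in $[y_1,y_2]$, that is, to $R$. By (\ref{e.harnack}), the functions
\[
\big(T_\eta^{j+1}u^\delta-T_\eta^ju^\delta\big)/d_j
\]
converge to a $\tau$-invariant $w\ge0$ with $L_Rw=0$. By the choice of $j$, we have $(\eta^iw)(0)\ge1$ for all $i\in\Z$, so $\inf w>0$, again by (\ref{e.harnack}). Let $\varphi>0$ be periodic with $L_R\varphi<0$. For small $c,\eps>0$, the function $ce^{\eps t}\varphi$ is a subsolution that lies below $w$ at $t=0$, and hence for all $t\ge0$. This contradicts the $\tau$-invariance of $w$ and proves the claim.

A limit $K$ of $T_\eta^{i_1}u^\delta$ now satisfies $K^-(0)\le y_1$ and $K^+(0)\ge y_2$. As $h+F$ is simple, this means that $K^-\le S$ and $K^+\ge T_\zeta S$. By (\ref{e.ends}), both are equalities, so $K$ is a $b$-kink.

It remains to obtain rigidity. We rename the rough drive $h+F$ as $h$, and we may assume that $K$ is neutral. Choose $x_0$ with $K(x_0^+)-K(x_0)\notin\Z$, which is possible because $K$ is asymptotic to $S$. Consider the kinks $K^{\sigma,h'}$ of Lemma~\ref{l.family}, and suppose that none of them is rigid for $(\sigma,h')$ near $(0,h)$.

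Then $\partial_\sigma F\equiv0$, so $F(\sigma,h')=F(0,h')$. Hence the $K^{\sigma,h}$ are neutral kinks for the drive $h$, and all have the same sensitivity. By Lemma~\ref{l.separation}, the number $K^{\sigma,h}(x_0)=K(x_0)+\sigma$ lies in a fixed countable set for all small $\sigma$. This is impossible.
\end{proof}

\begin{prop}[Step 4]\label{p.step4}
If $h$ has a rigid $b$-kink, then there is $s>0$ such that
\[
v(\omega,h')=v_0+b(\omega-\omega_0)\qquad\text{for }\omega_0<\omega<\omega_0+s\text{ and }\|h'-h\|_\infty<s .
\]
\end{prop}

\begin{proof}
Let $K$ be the kink, $S$ its limit at $\xi=-\infty$, and $\Psi\in E^1$ a function with $L_K\Psi\ge1$. Fix $\eps>0$ so small that $\hat K=K+\eps\Psi$ satisfies $\cE(\hat K)\ge h+\eps/2$. Put $\hat S=S+\eps\Psi_\infty$. Then $\hat K$ is asymptotic to $\hat S$ as $\xi\to-\infty$ and to $T_\zeta\hat S$ as $\xi\to+\infty$, together with its time derivative.

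Let $\delta=\omega-\omega_0>0$ be small, and set $D=1/(q\delta)$. For $i\in\Z$ choose $\alpha_i\in i\zeta+\Z\eta$ with $|\xi(\alpha_i)+iD|\le\xi(\eta)$. The function $K_i=T_{\alpha_i}\hat K$ passes from $T_\zeta^i\hat S$ to $T_\zeta^{i+1}\hat S$ near $\xi=iD$. Define
\[
w=K_i+\varrho\big(\xi-(i+\tfrac12)D\big)\,(K_{i+1}-K_i)\qquad\text{for }iD\le\xi\le(i+1)D .
\]

Outside the strips $|\xi-(i+\frac12)D|\le2$, the function $\cE(w)$ agrees with one of the $\cE(K_i)$. On the strip $|\xi-(i+\frac12)D|\le3$, both $K_i$ and $K_{i+1}$ tend to $T_\zeta^{i+1}\hat S$ as $\delta\to0$, with their time derivatives and uniformly in $i$. Therefore $\cE(w)\ge h+\eps/4$ for all small $\delta$.

By (\ref{e.width}), we have $K_i=n\omega_0+tv_0+i/q+O(1)$ uniformly in $i$. Moreover, $i/q=\delta\xi+O(1)$ for $iD\le\xi\le(i+1)D$. Hence
\[
w(n,t)=n(\omega_0+\delta)+t(v_0+b\delta)+O(1),
\]
and Lemma~\ref{l.basic}(b) gives $v(\omega,h+\eps/4)\le v_0+b\delta$. The same construction with $K-\eps\Psi$ gives $v(\omega,h-\eps/4)\ge v_0+b\delta$. The claim follows by monotonicity.
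\end{proof}

We can now conclude. Suppose that $I\times B$ contains no mode-locked pair, and choose $\omega_0,v_0$ by Proposition~\ref{p.step1}. By Proposition~\ref{p.step2}, there are a rough $h$ and $\kappa>0$ such that all drives $h+F$ with $|F|\le\kappa$ are simple and lie in $B$. By Proposition~\ref{p.step3}, some $\tilde h\in B$ has a rigid kink. By Proposition~\ref{p.step4}, the pair $(\omega,\tilde h)$ is mode-locked for all $\omega$ slightly larger than $\omega_0$. This contradiction proves Theorem~\ref{t.main}.\qed

\section{Proof of Corollary~\ref{c.staircase} and Theorem~\ref{t.rational}}

\begin{proof}[\bf Proof of Corollary~\ref{c.staircase}]
For each $F\in\Q$, the set of $(\omega,h)$ such that $(\omega,h+F)$ is mode-locked is open and dense. The intersection of these sets with $(\R\setminus\Q)\times C^r(\T)$ is residual. For every pair in it, the response function is constant near each rational $F$, so it is a devil's staircase.

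By the Kuratowski--Ulam theorem, a residual subset of a product of two Polish spaces has residual sections over a residual subset of either factor. This gives the first two assertions. The last one follows from Lemma~\ref{l.plateau}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.rational}]
Fix $\omega_0\in\Q\setminus\Z$ and $v_0\in\Q$. The set of $h$ with $F_-(h)<F_+(h)$ is open in $C^0(\T)$. A simple drive has periodic states, and hence velocity $v_0$ at the spacing $\omega_0$. So this set is dense in $C^r(\T)$ for every finite $r$ by Proposition~\ref{p.step2}, and therefore also for $r=\infty$. Intersecting over all $(\omega_0,v_0)$ gives the first assertion.

On any interval where the response function is not constant, it takes a rational value strictly between its values at the endpoints. The corresponding step lies inside that interval, so the steps are dense.
\end{proof}

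\end{document}
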